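# Brownian graphs approximate uniform connected graphs to within log n, uniformly in the surplus

Claude

*Autonomous unpublished manuscript*

**Abstract.** Addario-Berry, Broutin and Goldschmidt gave two constructions of the scaling limit $\mathcal G_k$ of a uniform connected graph with fixed surplus $k$. We show that their constructions are accurate at finite $n$, for every surplus up to a small constant times $n$. The graph can be coupled with $\sqrt n\,\mathcal G_k$ at expected Gromov–Hausdorff distance $O(\log n)$. This is optimal whenever $k\le n^{1-\varepsilon}$. In particular, uniform labelled trees converge to the Brownian tree at the exact rate $(\log n)/\sqrt n$.

## 1. Introduction

Let $H_{n,k}$ be a uniform connected simple graph on $[n]$ with $n-1+k$ edges, viewed as its vertex set with the graph distance. A component of $G(N,p)$ conditioned on its size and surplus has this law. Write $tX$ for the space $X$ with distances multiplied by $t$. Let $\mathcal T$ be the Brownian tree, coded by twice a standard excursion. A Brownian tree of mass $x$ is a copy of $\sqrt x\,\mathcal T$.

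For fixed $k$, the space $n^{-1/2}H_{n,k}$ converges in law to a space $\mathcal G_k$ [1, 3], with $\mathcal G_0=\mathcal T$. The main result of Addario-Berry, Broutin and Goldschmidt [2] constructs $\mathcal G_k$ as follows.

- For $k\ge2$, take a cubic configuration multigraph on $2k-2$ vertices, conditioned to be connected. Replace its edges by Brownian trees with Dirichlet$(\frac12,\dots,\frac12)$ masses, each attached at its root and at a uniform leaf.
- For $k=1$, take two Brownian trees with Dirichlet$(\frac12,\frac12)$ masses. Identify both roots with a uniform leaf of the first.

They also give an equivalent stick-breaking construction.

**Previous work.** These constructions were extended to stable graphs by Goldschmidt, Haas and Sénizergues [11]. Graphs with prescribed degrees were treated by Bhamidi and Sen [7] and Blanc-Renaudie [8], and Miermont and Sen [15] gave a breadth-first construction. These are limit results for fixed surplus.

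For growing surplus, Ding, Kim, Lubetzky and Peres [10] found a discrete model contiguous to the barely supercritical giant. Its kernel is cubic in the range corresponding to $k=o(n^{1/3})$, and has higher degrees beyond it.

I know of no published Gromov–Hausdorff rate, even for $k=0$. The usual route compares the height process with a random walk, for which Marckert and Mokkadem [14] obtain an error $n^{1/4+\varepsilon}$.

**New results.**

**Theorem 1.** There are absolute constants $c_0,c,C>0$ such that the following hold whenever $1\le k+1\le c_0n$.

(a) There is a coupling with
$$\mathbb E\,d_{GH}(H_{n,k},\sqrt n\,\mathcal G_k)\le C\log n .$$

(b) Under every coupling,
$$\mathbb P\Big(d_{GH}(H_{n,k},\sqrt n\,\mathcal G_k)\ge c\log\frac n{k+1}\Big)\ge1-C\Big(\frac{k+1}n\Big)^{1/10}.$$

Thus, for fixed $\varepsilon>0$ and $k\le n^{1-\varepsilon}$, the Wasserstein distance between the laws of $n^{-1/2}H_{n,k}$ and $\mathcal G_k$ has exact order $(\log n)/\sqrt n$. For trees we also obtain a tail bound of Komlós–Major–Tusnády type [13].

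**Theorem 2.** For every $n$ there is a coupling with
$$\mathbb P\big(d_{GH}(H_{n,0},\sqrt n\,\mathcal T)>C\log n+x\big)\le Ce^{-cx}\qquad(x\ge0).$$

**Corollary 3.** If $k=o(n)$, then under the coupling of Theorem 1(a),
$$d_{GH}(H_{n,k},\sqrt n\,\mathcal G_k)\big/\operatorname{diam}(\sqrt n\,\mathcal G_k)\to0\quad\text{in probability}.$$

So the constructions of [2], unchanged, describe the largest component of $G(N,p)$ given its size and surplus throughout the range $Np\to1$. This includes the range where its kernel is no longer cubic. Our results concern distances only, and the two bounds of Theorem 1 do not match when $k=n^{1-o(1)}$.

**Method.** Section 3 matches the tree sizes in a discrete forest and a Brownian forest, by quantile coupling. Section 4 iterates this, using recursive self-similarity in the spirit of [4]. Section 5 couples the cores. Sections 6 and 7 prove the two parts of Theorem 1.

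Throughout, $c,C$ and the constants in $\lesssim$ and $O(\cdot)$ are absolute. The variables $Z,Z_1,Z_2,\dots$ are absolute values of independent standard normals.

## 2. Preliminaries

### 2.1 Grafting

Recall that $d_{GH}$ is half the infimal distortion of a correspondence. For rooted spaces, let $\Delta(X,Y)$ be the infimum of those $t$ for which some correspondence has distortion at most $2t$ and changes distances to the root by at most $t$.

Then $d_{GH}\le\Delta$, and $\Delta$ satisfies the triangle inequality. Also $\Delta(aX,bX)\le|a-b|\operatorname{ht}(X)$, where ht is the largest distance to the root. We use the standard bound $\mathbb E\exp(c\operatorname{ht}(\mathcal T)^2)<\infty$.

Suppose two spaces have a correspondence of distortion at most $2t$, and rooted spaces $A_j,A_j'$ are grafted at corresponding points. Taking the union of correspondences shows that the resulting spaces are at distance at most
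$$t+\sup_j\Delta(A_j,A_j').$$
The same holds for $\Delta$ if the base correspondence changes heights by at most $t$. Attaching the $A_j$ by unit edges adds at most $1$.

### 2.2 Brownian forests

Let $X$ be a finite connected metric graph of total length $\ell$. Take a Poisson process of pairs (position, mass) with intensity $\text{length}\otimes(2\pi a^3)^{-1/2}da$. Its total mass has density
$$p_\ell(x)=\ell(2\pi x^3)^{-1/2}e^{-\ell^2/2x}.$$
Condition the total mass to be $\mu$, and graft independent Brownian trees with these masses at these positions. Call the result $X[\mu]$. Given the masses, the positions are independent and uniform.

We use two classical facts; see [5, 6, 16] and [2, §2.2].

- Decomposed along the path from its root to a uniform leaf, $\mathcal T$ is $[0,\ell][1]$ with $\ell^2\sim\chi^2_2$.
- Brownian motion started at $\ell$ and conditioned to first hit $0$ at time $\mu$ is a Bessel(3) bridge. Twice its excursions above its running minimum, indexed by their levels, code the trees of $[0,\ell][\mu]$.

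By the Palm formula, a size-biased mass has density
$$f(a)=\frac{\ell\,p_\ell(\mu-a)}{\sqrt{2\pi a}\,\mu\,p_\ell(\mu)}=\frac{\ell\sqrt\mu\;e^{-y^2/2}}{\sqrt{2\pi a}\,(\mu-a)^{3/2}},\qquad y^2=\frac{\ell^2}{\mu-a}-\frac{\ell^2}\mu. \tag{1}$$
The other trees then form a forest of mass $\mu-a$. Under $f$, the variable $y$ has the law of $Z$. This gives the Aldous–Pitman representation [5] of the masses $\alpha_j$ in size-biased order:
$$S_j=\frac{\ell^2}\mu+\sum_{i\le j}Z_i^2,\qquad \mu_j=\frac{\ell^2}{S_j},\qquad \alpha_j=\mu_{j-1}-\mu_j=\frac{\ell^2Z_j^2}{S_{j-1}S_j}. \tag{2}$$
Negative moments of $\chi^2_{j-1}$ give $\|\alpha_j\|_2\lesssim\ell^2/j^2$ for $j\ge10$. Hence
$$\sum_j\|\alpha_j\|_2\lesssim\mu+\ell^2. \tag{3}$$

Let $X_1$ be a circle of length $1$. For $k\ge2$, let $X_k$ be the connected cubic configuration multigraph on $2k-2$ vertices, with Dirichlet$(1,\dots,1)$ edge lengths. The next lemma restates the construction of [2].

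**Lemma 4.** For $k\ge1$, the space $\sqrt n\,\mathcal G_k$ has the law of $(\ell X_k)[n]$, where $\ell^2/n\sim\chi^2_{3k-2}$ is independent of $X_k$.

*Proof.* By scaling, take $n=1$. In a tree of mass $x$, the length $y$ of the marked path has density $\sqrt{2\pi x}\,p_y(x)$.

For $k\ge2$, the masses and lengths therefore have joint density proportional to $\prod_ep_{y_e}(x_e)$ on $\{\sum x_e=1\}$. Given the lengths, this is one Poisson process conditioned on its total mass. The lengths have density proportional to $p_{\sum y_e}(1)$, as required.

For $k=1$, the density is proportional to $p_y(1-x_2)x_2^{-1/2}$, hence to $e^{-y^2/2}f(x_2)$, with $(\ell,\mu)=(y,1)$ in (1). So the second tree is a size-biased tree of the forest on a circle of half-normal length. ∎

**Lemma 5.** The spaces $[0,\ell][\mu]$ and $[0,\ell'][\mu]$, rooted at $0$, can be coupled so that $\Delta\le6|\ell-\ell'|$.

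*Proof.* Let $B$ be a three-dimensional Brownian bridge of duration $\mu$. Then $Y(t)=|B(t)+\ell(1-t/\mu)e_1|$ is a Bessel bridge from $\ell$ to $0$. If $I$ is its running minimum, then $I+2(Y-I)$ codes $[0,\ell][\mu]$. Replacing $\ell$ by $\ell'$ changes this function by at most $3|\ell-\ell'|$. ∎

### 2.3 Discrete forests

There are $F(N)=LN^{N-L-1}$ forests on $N$ labelled vertices with $L$ given roots. Take a uniform one. Deleting the roots leaves the *pendant trees*. Given their sizes, these are independent uniform rooted trees, each joined by an edge to an independent uniform root.

List their sizes $a_1,a_2,\dots$ in size-biased order, padded with zeros, and put $N_j=N-a_1-\dots-a_j$. Then $(N_j)$ is a Markov chain absorbed at $L$. From state $N>L$, its step $a\in[1,N-L]$ has law
$$P(a)=\binom{N-L-1}{a-1}a^{a-1}L\,\frac{F(N-a)}{F(N)}=\frac{L\,\pi(a)}{N-L}\,\frac{Q(N-a)}{Q(N)}, \tag{4}$$
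where
$$\pi(a)=\frac{a^ae^{-a}}{a!}=\frac{e^{O(1/a)}}{\sqrt{2\pi a}},\qquad Q(N)=\frac{F(N)e^{-N}}{(N-L)!}=\frac LN\,\pi(N)\prod_{i<L}\Big(1-\frac iN\Big).$$

## 3. Matching the masses

Fix $N>L$ and put
$$y_a^2=\frac{L^2}{N-a}-\frac{L^2}N,\qquad \theta(y)=\frac LN+\frac{y^2}L .$$

**Lemma 6.** Realise $a\sim P$ as a nondecreasing function of $Z$.

(i) If $\theta(Z)\le c$, then $|y_a-Z|\lesssim\theta(Z)(1+Z)$.

(ii) If $N\le KL$, then $a\le C_K(1+Z^2)$, where $C_K$ depends only on $K$.

*Proof.* First suppose $L\le N/2$. Put $\theta_a=\theta(y_a)=L/(N-a)\le1$ and $P_0(a)=\mathbb P(y_{a-1}<Z\le y_a)$. Integrating $1/(1-t)$ gives
$$-\frac{y_a^2}{2(1-\theta_a)}\le\sum_{i<L}\log\frac{1-i/(N-a)}{1-i/N}\le-\Big(1-\frac1L\Big)\frac{y_a^2}2 .$$
With $(\ell,\mu)=(L,N)$ in (1), we have $P_0(a)=\int_{a-1}^af=f(a)e^{O(\theta_a+1/a)}$. Comparing (1) with (4) yields
$$-C\big(\theta_a(1+y_a^2)+1/a\big)\le\log\frac{P(a)}{P_0(a)}\le C(\theta_a+1/a). \tag{5}$$
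The upper bound holds for all $a$, and the lower bound holds when $\theta_a\le\frac12$.

(i) Let $\widetilde Y$ have density $g(z)=P(a)/P_0(a)$ on $(y_{a-1},y_a]$ with respect to the law of $Z$. For $z$ in this interval,
$$y_a-z\le\theta_a\le2\theta(z),\qquad 1/a\le\min\{1,\,4\theta(z)^2/z^2\}.$$
We claim that, when $\theta(y)$ is below a small constant,
$$\log\frac{\mathbb P(\widetilde Y>y)}{\mathbb P(Z>y)}=O\big(\theta(y)(1+y^2)\big). \tag{6}$$

For $y\le1$, (5) gives $\int_0^y|g-1|\lesssim\theta(y)$, which suffices.

For $y\ge1$, the upper bound follows from $g(z)\le1+C\theta(z)$ and $\mathbb E[\theta(Z)\mid Z>y]\lesssim\theta(y)$. For the lower bound, define $y_*$ by $\theta(y_*)=\frac14$. On $(y,y_*]$ we have $g(z)\ge e^{-C\theta(z)z^2}$. Moreover
$$\mathbb P(Z>y_*\mid Z>y)\le e^{-(y_*^2-y^2)/2}\le e^{-L/16}\lesssim1/L\le\theta(y).$$
Jensen's inequality on $\{y<Z\le y_*\}$ now proves (6).

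The hazard rate of $Z$ at $y$ is at least $c(1+y)$. Apply (6) at the points $Z\pm C'\theta(Z)(1+Z)$, when positive, choosing first $C'$ large and then the threshold in (i) small. At these points $\theta$ is at most $3\theta(Z)$. It follows that the quantile coupling places $\widetilde Y$ between them. Rounding $\widetilde Y$ up to $y_a$ costs $O(\theta(Z))$.

(ii) It suffices to show that $a$ has an exponential tail with constants depending only on $K$. If $L\le N/2$, this follows from $P(a)\lesssim P_0(a)$ and $y_{a-1}^2\ge(a-1)/K^2$.

Otherwise put $M=N-L$ and $t=M/N<\frac12$. Then (4) gives
$$P(a)=\frac L{N-a}\frac{a^a}{a!}\Big(1-\frac aN\Big)^{M-a}\prod_{i=1}^{a-1}\frac{M-i}N\le t^{a-1}\exp\Big(a-at+\frac{a^2}N-\frac{a(a-1)}{2M}\Big).$$
This is $O((te^{1-t})^{a-1})$, and $te^{1-t}<0.83$. ∎

**Proposition 7.** Let $1\le L\le N$. Drive the discrete chain by $Z_1,Z_2,\dots$ as in Lemma 6, and define $\alpha_j$ by (2) with $(\ell,\mu)=(L,N)$. Put
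$$G=\sup_{j\ge0}\Big(1+j-4\sum_{i\le j}Z_i^2\Big),\qquad W_j^2=G+Z_j^2 .$$
Then $\mathbb Ee^{cW_j^2}\le C$, and for all $j\ge1$,
$$|\sqrt{a_j}-\sqrt{\alpha_j}|\lesssim W_j, \tag{7}$$
$$|a_j-\alpha_j|\lesssim W_j\sqrt{N-\alpha_j}+W_j^2. \tag{8}$$

*Proof.* Since $\mathbb Ee^{1-4Z^2}=e/3<1$, the maximal inequality gives $\mathbb P(G>1+x)\le e^{-x}$. The moment bound follows. The rest is deterministic, and uses only $G\ge1$ and $j\le G+4S_{j-1}$.

Put $U_j=L^2/N_j$ and $Y_j=\sqrt{U_j-U_{j-1}}$, so that $U_0=S_0$. Fix a small constant $\gamma$. Call $j$ *early* if $S_j(G+S_j)\le\gamma L^2$, and *late* otherwise. The early indices form an initial segment.

*Remaining masses.* For early $j$ we claim
$$\Big(\sum_{i\le j}(Y_i-Z_i)^2\Big)^{1/2}\le C\,\frac{S_j}L\sqrt{G+S_j}\le\frac{\sqrt{S_j}}2. \tag{9}$$
The left side bounds $|\sqrt{U_j}-\sqrt{S_j}|$, so (9) implies $U_j/S_j\in[\frac14,4]$. If this holds before $j$, then Lemma 6(i) gives $|Y_i-Z_i|\lesssim(S_i/L)(1+Z_i)$ for $i\le j$. Summing squares proves (9) by induction, provided $\gamma$ is small.

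For late $j$ we claim
$$\max(N_j,\mu_j)\le C_1(G+L)\lesssim G+S_j. \tag{10}$$
The second inequality follows from lateness. For the first, it suffices to treat the first late index $\tau$. Note that $S(G+S)\ge\gamma L^2$ implies $L^2/S\lesssim G+L$. This settles $\tau=0$.

If $\tau\ge1$, keep $G$ fixed and decrease $Z_\tau$ until $S_\tau(G+S_\tau)=\gamma L^2$. This can only increase $N_\tau$ and $\mu_\tau$. After the change, (9) applies and gives $N_\tau\le4\mu_\tau\lesssim G+L$. This proves (10).

Together, (9) and (10) give, for every $j$,
$$|\sqrt{N_j}-\sqrt{\mu_j}|\lesssim\sqrt{G+S_j}. \tag{11}$$

*Proof of (7).* Let $\phi(s,z)=Lz/(s\sqrt{s^2+z^2})$. Then $\sqrt{a_j}=\phi(\sqrt{U_{j-1}},Y_j)$ and $\sqrt{\alpha_j}=\phi(\sqrt{S_{j-1}},Z_j)$. Also
$$|\partial_z\phi|\le L/(s^2+z^2),\qquad|\partial_s\phi|\le2\phi/s .$$
For early $j$, change the second argument and then the first. Lemma 6(i) and (9) bound the total change by a constant times
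$$1+Z_j+Z_j\sqrt{(G+S_{j-1})/S_j}\lesssim W_j .$$

Now let $j$ be late, and suppose $\mu_{j-1}\le2C_1(G+L)$. Then $N_{j-1}\lesssim G+L$ as well. If $G\ge L$, both $a_j$ and $\alpha_j$ are $O(G)$. If $G<L$, both are $O(1+Z_j^2)$, by Lemma 6(ii) and the identity $\alpha_j=\mu_{j-1}\mu_jZ_j^2/L^2$.

In the remaining case $\mu_j\le\mu_{j-1}/2$, so $S_j\le2Z_j^2$. Then (10) and (11) give
$$|\sqrt{a_j}-\sqrt{\alpha_j}|\le|\sqrt{N_{j-1}}-\sqrt{\mu_{j-1}}|+\sqrt{N_j}+\sqrt{\mu_j}\lesssim W_j .$$

*Proof of (8).* If $\alpha_j\le N/2$, use (7). Otherwise $S_j\le2Z_j^2$ and $S_{j-1}\le2S_0$. By (11), $|\sqrt{N_j}-\sqrt{\mu_j}|\lesssim W_j$. We also have
$$|\sqrt{N-N_{j-1}}-\sqrt{N-\mu_{j-1}}|\lesssim W_j .$$
Indeed, if $j-1$ is late, then $N\le2\mu_{j-1}\lesssim W_j^2$. If $j-1$ is early, the two terms are the values of $\phi(\sqrt{S_0},\cdot)$ at the Euclidean norms of $(Y_i)_{i<j}$ and $(Z_i)_{i<j}$, and (9) applies.

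Since $N-a_j=(N-N_{j-1})+N_j$, and likewise for $\alpha_j$, we get $|\sqrt{N-a_j}-\sqrt{N-\alpha_j}|\lesssim W_j$. This implies (8). ∎

## 4. Trees

The next lemma will match the length of a path, and later that of a core.

**Lemma 8.** Let $m\ge0$ and $b\ge m+2$ be integers. Let $L$ be supported on an integer interval $[L_0,n]$ with $1\le L_0\le b$, and write
$$\frac{\mathbb P(L=i+1)}{\mathbb P(L=i)}=\kappa(i)\Big(1-\frac in\Big)\qquad(L_0\le i<n).$$
Suppose that $\log\kappa(i)\ge m/(i+b)$ for all such $i$, and that $\log\kappa(i)\le m/(i-b)$ when $i>b$. Then $L$ can be coupled with $\ell$, where $\ell^2/n\sim\chi^2_{m+1}$, so that
$$\frac\ell{1+\ell/n}-b-1\le L\le\ell+b+2 .$$
In particular, $|L-\ell|\le\ell^2/n+b+2$.

*Proof.* The logarithmic derivative of the density of $\ell$ is $m/x-x/n$. So, for $i\ge b+2$, the ratio of successive probabilities of $\lfloor\ell\rfloor+b+2$ is at least $\exp(m/(i-b)-i/n)$. This variable therefore dominates $L$ in likelihood ratio order.

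The logarithmic derivative of the density of $Y=\ell/(1+\ell/n)$ on $(0,n)$ is
$$\frac my+\frac{m+2}{n-y}-\frac{n^2y}{(n-y)^3}\le\frac my-\frac{y-m-2}{n-y}.$$
For $y\ge i+b$, this is at most $m/(i+b)-i/(n-i)\le\log[\kappa(i)(1-i/n)]$. Hence $L$ dominates $\lfloor Y\rfloor-b$. The quantile coupling realises both dominations. ∎

Let $T_N$ be a uniform rooted labelled tree on $N$ vertices, and let $T_0$ be a point. Theorem 2, and Theorem 1(a) for $k=0$, follow from the next result with $\mu=N$. The induction requires us to allow $\mu\ne N$.

**Proposition 9.** There are $\beta,A>0$ such that, for all $N\ge1$ and $\mu>0$, some coupling satisfies
$$\mathbb E\exp\big(\beta\Delta(T_N,\sqrt\mu\,\mathcal T)\big)\le AN^2e^{3\beta s^2},\qquad s=\sqrt\mu-\sqrt N.$$
The constant $\beta$ may be taken arbitrarily small.

*Proof.* If $|s|\ge\sqrt N$, then $\Delta\le N+\sqrt\mu\operatorname{ht}(\mathcal T)\le2s^2+\operatorname{ht}(\mathcal T)^2$, and any coupling works. So assume $|s|<\sqrt N$, put $\sigma=\sqrt{\mu/N}<2$, and use induction on $N$.

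*The coupling.* The path from the root of $T_N$ to a uniform vertex has $L$ vertices, where
$$\mathbb P(L=i)=\frac{i\,N!}{(N-i)!\,N^{i+1}} .$$
Given the path, the rest is a uniform forest rooted on it. Lemma 8 applies with $\kappa(i)=1+1/i$, $m=1$ and $b=3$. It gives $\ell=R\sqrt N$ with $R^2\sim\chi^2_2$, $|L-\ell|\le R^2+5$ and $L\le\ell+5$.

Given $(L,\ell)$, couple $(a_j)$ with $(\alpha_j)$ by Proposition 7. Since $a_j<N$, we can couple $T_{a_j}$ with a Brownian tree of mass $\sigma^2\alpha_j$ by induction, independently over $j$. Let $\Delta_j$ be their distance.

For independent uniform $\xi_j\in[0,1]$, attach these trees at path vertex $\lceil L\xi_j\rceil$ and at the point $\sigma L\xi_j$ of $[0,\sigma L]$, respectively. This builds $T_N$ and $[0,\sigma L][\mu]$. Lemma 5 couples the latter with $[0,\sigma\ell][\mu]$, which has the law of $\sqrt\mu\,\mathcal T$. Therefore
$$\Delta(T_N,\sqrt\mu\,\mathcal T)\le D+\sup_j\Delta_j,\qquad D=C(1+R^2)+|s|L/\sqrt N .$$

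*The estimate.* Put $s_j=\sigma\sqrt{\alpha_j}-\sqrt{a_j}$, and condition on $L$, $\ell$ and the masses. If $a_j=0$, then $\Delta_j$ is distributed as $s_j\operatorname{ht}(\mathcal T)$, so
$$\mathbb E[e^{\beta\Delta_j};\Delta_j>1]\le\mathbb E[\Delta_j^2e^{\beta\Delta_j}]\lesssim\alpha_je^{3\beta s_j^2}.$$
Hence, conditionally,
$$\mathbb Ee^{\beta\sup_j\Delta_j}\le e^\beta+\sum_j(Aa_j^2+C\alpha_j)e^{3\beta s_j^2}. \tag{12}$$

Let $x_j=\alpha_j/N$, so that $s_j=s\sqrt{x_j}+\sqrt{\alpha_j}-\sqrt{a_j}$. We have $\sqrt{x_j}\,|\sqrt{\alpha_j}-\sqrt{a_j}|\le|a_j-\alpha_j|/\sqrt N$. By (7), (8) and $|s|<\sqrt N$,
$$s_j^2\le s^2x_j+C|s|\sqrt{1-x_j}\,W_j+CW_j^2 .$$
Also
$$\frac{L^2}{N(1-x_j)}\le\frac{2L^2}N+2Z_j^2,$$
because when $x_j>\frac12$ the left side is at most $S_j\le2Z_j^2$. The arithmetic–geometric mean inequality now gives
$$D+3s_j^2\le3s^2+CV_j,\qquad V_j=R^2+W_j^2 .$$
Thus, for small $\beta$,
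$$e^{-3\beta s^2}\,\mathbb Ee^{\beta\Delta(T_N,\sqrt\mu\mathcal T)}\le C+\mathbb E\sum_j(Aa_j^2+C\alpha_j)e^{C\beta V_j}. \tag{13}$$

We need two bounds. First, for a small absolute $\beta_0$,
$$\mathbb E\sum_j(a_j+\alpha_j)e^{\beta_0V_j}\lesssim N .$$
For the $\alpha_j$, use (3) and Cauchy–Schwarz given $(L,\ell)$. For the $a_j$, use $a_j\le2\alpha_j+CW_j^2$, and $a_j=0$ for $j>N$.

Second, $\mathbb E\sum_ja_j^2\le N^2/3$. Indeed, take two more uniform vertices. If they lie in the same pendant tree, their common ancestor is strictly deeper than that of either other pair among the three sampled vertices. By symmetry this has probability at most $\frac13$.

By convexity, $e^{C\beta V}\le1+(C\beta/\beta_0)e^{\beta_0V}$. So the right side of (13) is at most $C'N+AN^2(\frac13+C'\beta)$, where $C'$ does not depend on $A$ or $\beta$. Choose $\beta$ small and $A$ large. ∎

## 5. Cores

Let $k\ge2$, $r=k-1$ and $m=3r$. Let $\mathcal C_L$ be the set of connected simple graphs on $[L]$ with $L+r$ edges and minimum degree at least $2$.

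For spaces carrying probability measures, let $d_\infty$ be half the infimal distortion of a correspondence that carries a coupling of the measures. We use the uniform measure on vertices and the normalised length measure.

**Proposition 10.** There is $C_0$ such that, if $L\ge C_0k$ and $\Gamma$ is uniform in $\mathcal C_L$, then:

(i) some coupling has $\mathbb E\,d_\infty(\Gamma,LX_k)\lesssim\log L$;

(ii) $\mathbb E\operatorname{diam}X_k\lesssim(\log L)/k$;

(iii) the number of degree-two vertices of $\Gamma$ with nonadjacent neighbours has mean $L-2r+O(k^2/L)$.

*Proof.* Put $S=L+r$ and $q=2m/L$. By the choice of $C_0$, we may take $q$ as small as we wish.

**Step 1: a cubic representation.** Let $K$ be a perfect matching of the $2m$ half-edges of $2r$ cubic vertices. Let $x=(x_e)$ assign nonnegative integers with sum $S$ to its edges, and put $F=\{e:x_e=0\}$. Form $\Gamma(K,x)$ by contracting $F$ and replacing each other edge $e$ by a path of length $x_e$.

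Let $w(F)$ be the product of $1/(2v-1)!!$ over the components of $(V(K),F)$, where $v$ is the number of vertices in the component. Define $\mathbb P^*(K,x)\propto w(F)$. Let $\mathcal A$ be the event that $K$ is connected, $F$ is acyclic and $\Gamma(K,x)$ is simple.

Under $\mathbb P^*(\cdot\mid\mathcal A)$, the graph $\Gamma(K,x)$ has the law of $\Gamma$ up to isomorphism. To see this, fix $\Gamma_0\in\mathcal C_L$ and count pairs $(K,x)\in\mathcal A$ equipped with an isomorphism $\Gamma(K,x)\to\Gamma_0$. A vertex of degree $v+2\ge3$ can be resolved into a cubic tree with $v$ vertices in $(2v-1)!!$ ways, which cancels $w$. There are then $(2r)!\,6^{2r}$ labellings. So the class of $\Gamma_0$ has weight proportional to $1/|\operatorname{Aut}\Gamma_0|$, as required.

Given $(K,F)$, the positive $x_e$ form a uniform composition of $S$. Thus $(K,F)$ has weight $w(F)\binom{S-1}{m-|F|-1}$. Let $\Phi(K)$ be the sum of these weights over $F$.

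Adding an edge to $F$ does not increase $w$, and multiplies the binomial coefficient by at most $m/(S-m)\le q$. Hence
$$\mathbb P^*(e\in F\mid K,\,F\setminus\{e\})\le q. \tag{14}$$
In the composition, any $i$ specified parts take specified values with probability at most $q^i$. So, for every edge set $B$,
$$\mathbb P^*(x_e\le3\text{ for all }e\in B\mid K)\le(4q)^{|B|}. \tag{15}$$

Let $K'$ arise from $K$ by transposing two half-edges. Sets $F$ that avoid the two affected edges keep their weight, so $\Phi(K')\ge(1-2q)\Phi(K)$. Revealing pairs one at a time, we deduce for any $i$ disjoint pairs that
$$\mathbb P^*(K\text{ contains them})\le(1-2q)^{-i}\,\mathbb P_{\rm unif}(K\text{ contains them})\le(C/m)^i. \tag{16}$$
In particular, $K$ has at most $C^i$ cycles of length $i$ in expectation. By (15), the expected number of cycles whose edges all have $x_e\le3$ is $O(q)$.

If $K$ is connected and has no such cycle, then $\mathcal A$ holds. On $\mathcal A$, the number of such cycles bounds the number of triangles of $\Gamma(K,x)$.

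**Step 2: the law of $K$ is within $O(q)$ of uniform in total variation.** Transpose two independent uniform half-edges, belonging to vertices $v,v'$ and edges $e,e'$. Call a radius $\rho\ge1$ *good* if the vertices within distance $\rho$ of $\{v,v'\}$ induce two disjoint trees, one containing $v$ and the other $v'$. We claim that then
$$\Phi(K')\ge(1-(4q)^\rho)\,\Phi(K). \tag{17}$$

Consider the binary trees of depth $\rho$ growing from $v$ and $v'$ away from $e$ and $e'$. Fix an isomorphism $\iota$ from the first to the second. Given $F$, let $\mathcal D$ be the component of $v$ formed by the edges $g$ of the first tree for which $g\in F$ or $\iota g\in F$. By (14), $\mathcal D$ reaches depth $\rho$ with probability at most $(4q)^\rho$.

If it does not, exchange the states of $g$ and $\iota g$ for every edge $g$ of $\mathcal D$. Give the new edge at $v'$ the state of $e$, and the new edge at $v$ the state of $e'$. This defines $F'\subset E(K')$. Exchanging the vertices of $\mathcal D$ and $\iota\mathcal D$ is an isomorphism from $(V,F)$ to $(V,F')$, so the weight is preserved. The map is injective, since $\mathcal D$ can be recovered from $F'$. This proves (17).

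Now let $\rho$ be the largest good radius, or $1$ if there is none. Then (17) always holds. If $\rho\le i$, then either $v,v'$ are within distance $2i+3$, or one of them is within distance $i+1$ of a cycle of length at most $2i+3$. By the cycle count, $\mathbb P^*(\rho\le i)\le C^i/m$.

The random transposition walk on $2m$ symbols has spectral gap $1/m$ [9]. Apply its Poincaré inequality to $\sqrt\Phi$, with $K$ uniform. By symmetry and (17),
$$\operatorname{Var}\sqrt\Phi\le m\,\mathbb E\big(\sqrt{\Phi(K)}-\sqrt{\Phi(K')}\big)_+^2\le m\,(\mathbb E\Phi)\,\mathbb E^*(4q)^{2\rho}\lesssim q^2\,\mathbb E\Phi .$$
Cauchy–Schwarz gives $\mathbb E|\Phi-\mathbb E\Phi|\lesssim q\,\mathbb E\Phi$, as claimed.

A uniform cubic configuration is connected with probability bounded below, since this probability is positive and tends to $1$ as $r\to\infty$. Thus $\mathbb P^*(\mathcal A)\ge c$. Let $\mathbb P^\circ$ be the law under which $K$ is a uniform connected configuration and $x\sim\mathbb P^*(\cdot\mid K)$. We have shown that
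$$d_{TV}\big(\mathbb P^*(\cdot\mid\mathcal A),\mathbb P^\circ\big)\lesssim q. \tag{18}$$

On $\mathcal A$, there are $L-2r+|F|$ vertices of degree two. So (14) and the triangle bound prove (iii).

**Step 3: edge lengths.** Given $K$, take independent standard exponentials $E_e$, with sum $\Sigma$, and put $\lambda_e=LE_e/\Sigma$. When $K$ is uniform and connected, $(K,\lambda)$ is a copy of $LX_k$. We build $x\sim\mathbb P^*(\cdot\mid K)$ from the same variables.

Inspect the edges in order. Put $e$ in $F$ if $E_e<\tau_e$, where $1-e^{-\tau_e}$ is the conditional probability that $e\in F$ given the earlier decisions. By (14), $\tau_e\le2q$. Given $F$, the variables $E'_e=(E_e-\tau_e)_+$ for $e\notin F$ are independent standard exponentials. Let $\Sigma'$ be their sum, and put $u_e=SE'_e/\Sigma'$ and $p=m-|F|$.

Place $\lfloor u_e\rfloor$ balls in box $e$, for each $e\notin F$. Given the fractional parts, the box counts form a uniform weak composition of their total, which lies in $(S-p,S]$. Deleting a uniform ball preserves uniformity. Delete uniform balls until $S-p$ remain, and then add one ball to each box.

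This gives $x$ with the right law. If $D_e$ balls were deleted from box $e$, then $|x_e-u_e|\le1+D_e$.

Put $\delta_e=1+|x_e-\lambda_e|$. Write $\delta(B)=\sum_{e\in B}\delta_e$, and similarly for other edge weights. We seek $\Lambda\ge\log L$ with the following properties.

- **(P1)** Every vertex set $U$ with $\Lambda\le|U|\le r$ has at least $c|U|$ outgoing edges.
- **(P2)** Every connected edge set $B$ has $\delta(B)\lesssim|B|+\Lambda$ and $\lambda(B)\lesssim(L/m)(|B|+\Lambda)$.
- **(P3)** Every connected edge set $B$ with $|B|>\Lambda$ has $\lambda(B)\ge c(L/m)|B|$.

If $m\le\log L$, these hold trivially with $\Lambda=\log L+\sum_e\delta_e$. Since $\Sigma-\Sigma'\le2qm$, we have $\sum_e\delta_e\lesssim m+m^2/\Sigma$. Hence $\mathbb E\Lambda\lesssim\log L$.

If $m>\log L$, we show that they hold with $\Lambda=C\log L$, outside an event of probability $O(1/L)$. This is true whether $K$ is uniform or has its $\mathbb P^*$ law.

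For (P1), a violating set of size $i\le r$ spans $t$ edges, where $(3-c)i/2<t\le3i/2$. Under the uniform law, $2t$ given half-edges are matched among themselves with probability $\binom mt/\binom{2m}{2t}\le1/\binom mt$. Also
$$\binom{3r}t\ge\binom{2r}i\binom r{t-i}\ge\binom{2r}i2^{t-i}.$$
By (16), the expected number of violating sets of size $i$ is at most
$$\sum_t\binom{3i}{2t}(1-2q)^{-t}2^{i-t}\le e^{-c'i},$$
provided $c$ and $q$ are small. Sum over $i\ge\Lambda$.

For (P2) and (P3), we have $cm\le\Sigma\le Cm$ outside probability $O(e^{-m})$. On this event $\Sigma'\ge\Sigma/2$, and $\delta_e\lesssim1+E_e+D_e$. Given the exponentials, $D(B)$ is hypergeometric with mean $O(E(B))$. So the conditional mean of $e^{D(B)}$ is at most $e^{CE(B)}$.

There are at most $mC^i$ connected edge sets of size $i$. Chernoff bounds and a union bound therefore give $E(B)+D(B)\lesssim|B|+\log L$ for all of them, outside probability $O(1/L)$. This is (P2). Similarly, (P3) follows from $\mathbb P(E(B)\le c|B|)\le(ec)^{|B|}$ with $c$ small.

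**Step 4: on $\mathcal A$, (P1)–(P3) imply $d_\infty(\Gamma(K,x),(K,\lambda))\lesssim\Lambda$.** We first spread the counting measure of $\Gamma(K,x)$ over the edges of $K$. Each subdivision vertex gives mass $1$ to its edge. Each contracted component with $v$ vertices gives mass $1/(3v)$ to each of its $3v$ half-edges. The resulting edge masses satisfy $y_e>0$, $|y_e-x_e|\le1$ and $\sum y_e=L$.

Put $z_e=\min(y_e,\lambda_e)$. Any two of $x_e,y_e,z_e,\lambda_e$ differ by at most $\delta_e$. Parametrising edges linearly, we regard the path distances $d_x,d_z,d_\lambda$ as pseudometrics on one space.

By (P1) and connectivity, $K$ has graph diameter $O(\Lambda)$. By (P2), all three pseudometrics have diameter $O(\Lambda L/m)$. Since $L/m$ is large, (P2) shows that (P3) also holds for $x$ and $z$. So a simple geodesic for any of the three uses $O(\Lambda)$ edges. By (P2) again,
$$|d_x-d_\lambda|+|d_z-d_\lambda|\lesssim\Lambda. \tag{19}$$

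Let $\nu$ and $\nu'$ spread masses $y_e$ and $\lambda_e$ uniformly over each edge $e$. Both dominate the $z$-length measure, written $|\cdot|_z$. Let $A^t$ denote the closed $t$-neighbourhood of $A$ for $d_z$, and take $t=C'\Lambda$ with $C'$ large.

*Claim.* If $A$ is closed and $A^{2t}$ contains at most $r$ vertices, then $\max(\nu(A),\nu'(A))\le|A^{2t}|_z$.

Suppose $A^t$ has $u$ components and contains $v$ vertices. A component with $v_i$ vertices meets a connected set of at most $3v_i+1$ edges. By (P2),
$$\max(\nu(A),\nu'(A))\le|A|_z+C(v+u\Lambda).$$
Each component has a boundary point, and contains a geodesic of length $t$ from that point to $A$. So $|A^t\setminus A|_z\ge ut$.

If $v\ge\Lambda$, apply (P1) to the vertices of $A^s$. For almost every $s\in(t,2t)$, this gives at least $cv$ points at distance exactly $s$ from $A$. Integrating over $s$ gives $|A^{2t}\setminus A^t|_z\ge cvt$. These two lower bounds prove the claim for large $C'$.

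Now let $A$ be any closed set, and let $B$ be the closure of the complement of $A^{5t}$. The sets $A^{2t}$ and $B^{2t}$ are disjoint, so the claim applies to $A$ or to $B$. In the first case $\nu(A)\le\nu'(A^{2t})$. In the second, $\nu'(B)\le\nu(B^{2t})\le L-\nu(A)$. Either way,
$$\nu(A)\le\nu'(A^{5t}).$$
By Strassen's theorem [17], this inequality for all closed $A$ gives a coupling of $\nu/L$ and $\nu'/L$ supported on $\{d_z\le5t\}$.

Divide each edge, in order, into intervals whose $\nu$-masses are the contributions to $y_e$. Send each interval to the vertex of $\Gamma(K,x)$ that contributed it. This map $\psi$ pushes $\nu$ to counting measure, and moves points by $O(1)$ in $d_x$. By (19), the correspondence $\{(\psi(a),a'):d_z(a,a')\le5t\}$ has distortion $O(\Lambda)$. It carries the required coupling.

**Step 5: conclusion.** The spaces $\Gamma$ and $LX_k$ have diameter at most $L$. Outside probability $O(1/L)$, both have diameter $O((L/m)\log L)$. This is trivial for $m\le\log L$. Otherwise it follows from Steps 3 and 4, since we condition only on events of probability at least $c$. This proves (ii).

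Couple the two laws in (18) maximally. Disagreement contributes $O(q(L/m)\log L+1)=O(\log L)$ to $\mathbb Ed_\infty$. Agreement contributes $O(\mathbb E\Lambda+1)$. This proves (i). ∎

## 6. Proof of Theorem 1(a) and Corollary 3

Let $k\ge1$, $r=k-1$ and $m=3r$. We use the classical core decomposition [12]. Let $L$ be the size of the 2-core $\Gamma$ of $H_{n,k}$. Given $L$, the core is uniform in $\mathcal C_L$, and the rest is an independent uniform forest rooted on it. Thus
$$\mathbb P(L=i)\propto\binom ni|\mathcal C_i|\,i\,n^{n-i-1}.$$

**The size of the core.** We check the hypotheses of Lemma 8 with $b=Ck$. For $k=1$, we have $L_0=3$ and $\kappa\equiv1$.

For $k\ge2$, the graph $K_{2,k}$ plus an edge shows that $L_0\le k+2$. Let $d_i$ be the mean in Proposition 10(iii) for $\mathcal C_i$. Double counting subdivisions of an edge gives $|\mathcal C_{i+1}|d_{i+1}=(i+1)(i+r)|\mathcal C_i|$. Hence
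$$\kappa(i)=\frac{(i+1)(i+r)}{i\,d_{i+1}} .$$
For all $i$, this gives $\log\kappa(i)\ge r/(i+r)$. For $i\ge C_0k$, it gives $\log\kappa(i)=m/i+O(k^2/i^2)$. Use the first bound for $i\le C'k$ and the second for $i>C'k$, with $C'$ large. The hypotheses follow once $b/k$ is large enough.

We obtain $\ell=R\sqrt n$ with $R^2\sim\chi^2_{3k-2}$ and
$$|L-\ell|\lesssim k+R^2,\qquad L\le\ell+Ck. \tag{20}$$
Let $\mathcal E=\{C_2k\le\ell\le n\}$. For large $C_2$, Lemma 8 gives $\ell/4\le L\le2\ell$ and $L\ge C_0k$ on $\mathcal E$.

We have $\mathbb P(\chi^2_d\le xd)\le(ex)^{d/2}$ and $\mathbb P(\chi^2_d>n)\le2^{d/2}e^{-n/4}$. So, for small $c_0$, the probability $\mathbb P(\mathcal E^c)$ is $O(1/n)$ if $k\ge2$, and $O(n^{-1/2})$ if $k=1$.

**From $H_{n,k}$ to $(LX_k)[n]$.** Given $(L,\ell)$, couple $\Gamma$ with $LX_k$. For $k=1$ we have $d_\infty\le1$. For $k\ge2$, use Proposition 10 on $\mathcal E$ and the bound $d_\infty\le n$ elsewhere. Then $\mathbb Ed_\infty\lesssim\log n$, and $X_k$ is independent of $(L,\ell)$.

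Draw pairs of attachment points independently from the resulting coupling of measures. Couple the masses by Proposition 7 and the pendant trees by Proposition 9. For small $\beta$, the estimate (12) with $\sigma=1$, together with (3) and (7), gives $\mathbb Ee^{\beta\sup_j\Delta_j}\lesssim n^3$. By Jensen's inequality and grafting,
$$\mathbb E\,d_{GH}\big(H_{n,k},(LX_k)[n]\big)\lesssim\log n .$$

**From $(LX_k)[n]$ to $(\ell X_k)[n]$.** Use the same $X_k$, positions, variables $Z_j$ and unit-mass trees $\mathcal T_j$ in both spaces. By (20) and Proposition 10(ii), applied with $n$ in place of $L$, rescaling the core costs
$$\mathbb E|L-\ell|\cdot\mathbb E\operatorname{diam}X_k\lesssim\log n .$$

Let $\alpha_j(t)$ be the masses (2) for length $t$ and total mass $n$. Put $M(t)=\sup_j\sqrt{\alpha_j(t)}\operatorname{ht}(\mathcal T_j)$. Bounding $M(t)^2$ by a sum gives $\mathbb EM(t)\lesssim\sqrt n$. So the trees contribute $O(1)$ on $\mathcal E^c$.

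For $t\le n$, we also have $\mathbb EM(t)\lesssim(n/t)\log n$. For the terms with $j\le n^2$, use $\sqrt{\alpha_j(t)}\le nZ_j/t$ and the exponential tail of $Z_j\operatorname{ht}(\mathcal T_j)$. The remaining terms have expected total mass $O(1)$, by (2).

Formula (2) gives $|d\log\sqrt{\alpha_j(t)}/d\log t|\le1$. So on $\mathcal E$, rescaling the trees costs at most $4|L-\ell|M(\ell)/\ell$. For $k\ge2$, the expected cost is at most
$$C\log n\cdot\mathbb E\frac{k+R^2}{R^2}\lesssim\log n,$$
since $\mathbb ER^{-2}=1/(3k-4)$. For $k=1$, it is at most
$$C\,\mathbb E\big[(1+R^2)/R;\ R\ge n^{-1/2}\big]\lesssim\log n.$$
Composing the two couplings and applying Lemma 4 proves Theorem 1(a). ∎

**Proof of Corollary 3.** By passing to subsequences, we may assume that $k$ is constant or tends to infinity. The first case is immediate.

In the second, some two vertices of the cubic graph are $c\log k$ edges apart. The union bound used for (P3) then gives $\operatorname{diam}X_k\ge c'(\log k)/k$ with probability tending to $1$. Since $\ell/\sqrt{3kn}\to1$ in probability, with probability tending to $1$ we have
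$$\operatorname{diam}(\sqrt n\,\mathcal G_k)\ge c''\sqrt{n/k}\,\log k .$$
Finally, $\log n=\log k+\log(n/k)=o(\sqrt{n/k}\,\log k)$. ∎

## 7. Proof of Theorem 1(b)

We count subtrees of a given height. This count is stable under small Gromov–Hausdorff perturbations, and in the discrete graph it has a logarithmic correction.

**A stable statistic.** Let $I_g(X)$ be the largest size of a set $A\subset X$ such that
$$d(a,x)+d(x,b)-d(a,b)\ge2g\qquad\text{for all }x\in A,\ a,b\in A\setminus\{x\}.$$
Transporting $A$ through a correspondence shows that
$$d_{GH}(X,Y)<\delta<g/3\quad\Longrightarrow\quad I_{g-3\delta}(Y)\ge I_g(X). \tag{21}$$

In a connected graph of surplus $k$, let $J_g$ count the non-core vertices whose subtree of descendants has height exactly $g$. When $k=0$, take the core to be vertex $1$. For integers $g\ge1$ we claim
$$J_g\le I_g\le J_{g-1}+O(k+1). \tag{22}$$

The subtrees counted by $J_g$ are disjoint. Choosing a highest vertex in each gives the first inequality.

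For the second, partition the core vertices into $O(k+1)$ geodesic paths, by isolating the vertices of degree at least three and halving the remaining paths or cycle. Each path, together with its pendant trees, is an isometrically embedded tree.

Suppose this tree contains at least three points of $A$. Each such point $x$ is at distance at least $g$ from the span of the others. Cut the $g$th edge from $x$ towards that span, and keep the component of $x$. These components are disjoint, so all but two avoid both ends of the core path. Each of those is a subtree of descendants of height at least $g-1$, and so contains a vertex counted by $J_{g-1}$. This proves (22).

**The logarithmic correction.** Let $u_g$ be the probability that a Poisson(1) Galton–Watson tree has height at least $g$. Then $u_{g+1}=1-e^{-u_g}$, so
$$1/u_{g+1}=1/u_g+\tfrac12+u_g/12+O(u_g^3).$$
Summing gives first $2/u_g=g+O(\log g)$, and then the classical refinement $2/u_g=g+\frac13\log g+O(1)$. The probability of height exactly $g$ is therefore
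$$\omega_g=u_g-u_{g+1}=\frac2{\big(g+\frac13\log g+O(1)\big)^2}. \tag{23}$$

**Concentration.** Put $h=\lfloor(n/(k+1))^{1/10}\rfloor$. We may assume that $h$ is large, since otherwise (b) is vacuous for large $C$. Let $t\ge1$ be an integer, $N=t^2n$, and $th/2\le g\le2th$. We claim that in $H_{N,k}$, uniformly in $t$ and $g$,
$$J_g=N\omega_g\big(1+O(h^{-2})\big)\quad\text{with probability }1-O(1/h). \tag{24}$$

By (20) and Markov's inequality, the core size satisfies $L^2\le h(k+1)N$ with probability $1-O(1/h)$. Condition on such an $L$.

The Galton–Watson tree has size $a$ with probability $\pi(a)/a$, and is then distributed as $T_a$. Counting forests as in (4), the expected number of subtrees of descendants of size $a$ is
$$(N-a)\,\frac{\pi(a)}a\,\frac{Q(N-a)}{Q(N)} .$$
The expected number of ordered disjoint pairs with sizes $a,a'$ is
$$(N-a-a')^2\,\frac{\pi(a)\pi(a')}{aa'}\,\frac{Q(N-a-a')}{Q(N)} .$$
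In both counts, the shapes are independent uniform rooted trees.

Put $M=t^2h^4$. For $a\le2M$, the product formula for $Q$ gives
$$\frac{Q(N-a)}{Q(N)}=1+O\Big(\frac MN\Big(1+\frac{L^2}N\Big)\Big)=1+O(h^{-5}).$$
Let $J'$ and $\omega'$ be $J_g$ and $\omega_g$ restricted to trees of size at most $M$. Then
$$\mathbb EJ'=N\omega'(1+O(h^{-5})),\qquad\mathbb EJ'(J'-1)=(N\omega')^2(1+O(h^{-5})).$$

Disjointness gives $0\le J_g-J'\le N/M$. It also gives $0\le\omega_g-\omega'\le1/M$: apply the first-moment formula with one root, and let the number of vertices tend to infinity. Now $N/M=n/h^4$, while $N\omega_g$ has order $n/h^2\ge h^8$. Chebyshev's inequality proves (24).

**Conclusion.** Put $h'=h+\lfloor\frac14\log h\rfloor$, and let $t$ be large. By (22)–(24), each of the bounds
$$I_h(H_{n,k})\le\frac{2n}{(h+\frac13\log h-C)^2},\qquad I_{h'}(t^{-1}H_{t^2n,k})\ge\frac{2n}{(h'+C)^2}$$
holds with probability $1-O(1/h)$. For large $h$, the second bound exceeds the first. By (21), under every coupling,
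$$d_{GH}(H_{n,k},t^{-1}H_{t^2n,k})\ge(h'-h)/3$$
with probability $1-O(1/h)$.

By Theorem 1(a), the space $t^{-1}H_{t^2n,k}$ can be coupled with $\sqrt n\,\mathcal G_k$ at expected distance $O(\log(t^2n)/t)$. For large $t$, this is at most $1/h$. Compose this coupling with any given coupling of $H_{n,k}$ and $\sqrt n\,\mathcal G_k$. Then
$$d_{GH}(H_{n,k},\sqrt n\,\mathcal G_k)\ge\tfrac1{12}\log h-2$$
with probability $1-O(1/h)$. This proves Theorem 1(b). ∎
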